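\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathbf{Fields}_1}
\newcommand{\od}{\overline\delta}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Strong Suslin reciprocity law in higher weights}
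\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Goncharov conjectured that for a curve over an algebraically closed field the total residue map on the weight $n$ polylogarithmic complex is homotopic to zero. This was known in the two top degrees, which covers $n\le 3$. We prove it in the three top degrees for every $n$, and so settle the case $n=4$. For $n=5$ we prove it modulo a subgroup that vanishes by the rigidity conjecture. For curves over $\Qb$ we obtain a functorial homotopy when $n\le5$, and for all $n$ once classical polylogarithms are replaced by multiple ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All abelian groups in this paper are tensored with $\Q$, and so are all tensor and exterior products. We fix an algebraically closed field $k$ of arbitrary characteristic.

Let $X$ be a smooth connected projective curve over $k$ and $F=k(X)$. By Suslin's reciprocity law \cite{Su79}, the tame symbols of an element of $K_n^M(F)$ add up to zero. The group $K^M_n(F)$ is the top cohomology of Goncharov's complex $\Gamma(F,n)$, whose $i$-th cohomology is expected to be $\mathrm{gr}^n_\gamma K_{2n-i}(F)$. Tame symbols lift to morphisms of complexes, and their sum is the total residue map
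\[
\Res=\sum_{x\in X}\partial_x\colon\Gamma(F,n)\to\Gamma(k,n-1)[-1].
\]

\begin{conjecture}[{\cite[Conjecture 6.3]{Go05}}]\label{conj}
For every $n$ the map $\Res$ is homotopic to zero.
\end{conjecture}

Goncharov \cite{Go05} treated $n=3$, for suitable versions of the Bloch group, when $X$ has genus at most one or $k=\Qb$. D.~Rudenko \cite{Ru} proved that $\Res$ vanishes on $H^{n-1}$ for all $n$, which gives the case $n=3$. In characteristic zero V.~Bolbachan \cite{Bo1} constructed a canonical homotopy for $n=3$, functorial in the curve. He then extended this construction to the two top degrees of every weight \cite{Bo2,Bo3}. Goncharov and Rudenko \cite{GR} mapped $K$-theory to the cohomology of $\Gamma(F,4)$, but they do not prove these maps surjective, so reciprocity does not follow. As far as we know, Conjecture \ref{conj} was open for every $n\ge4$.

\subsection{Definitions}

We use the groups $\cB_m$ of \cite{Go94}, as in \cite{Bo1}. For an infinite field $F$ and $m\geq 2$, the group $\cB_m(F)$ is the quotient of $\Q[\PP^1(F)]$ by $\{0\}$, $\{\infty\}$ and the elements $\alpha(1)-\alpha(0)$, where $\alpha\in\Q[\PP^1(F(t))]$ satisfies $\delta\alpha=0$. Here $\delta\{x\}_2=x\wedge(1-x)$, and $\delta\{x\}_m=\{x\}_{m-1}\otimes x$ for $m>2$. The complex
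\[
\Gamma(F,n)\colon\quad \cB_n(F)\to\cB_{n-1}(F)\otimes F^\times\to\dots\to\cB_2(F)\otimes\Lambda^{n-2}F^\times\to\Lambda^nF^\times
\]
lies in degrees $1,\dots,n$.

Let $N_m(k)\subset\cB_m(k)$ be spanned by the differences $\alpha(u)-\alpha(u')$, where $Y$ is any smooth connected curve over $k$, $u,u'\in Y(k)$, and $\alpha\in\cB_m(k(Y))$ satisfies $\delta\alpha=0$. The rigidity conjecture predicts that $N_m(k)=0$. These differences vanish by definition in the version of the higher Bloch groups given in \cite{Go95}. We write $\widehat\Gamma(k,m)$ for the complex $\Gamma(k,m)$ with its first term replaced by $\cB_m(k)/N_m(k)$.

Let $\cL(F)$ be the Lie coalgebra of formal multiple polylogarithms of Charlton, Matveiakin, Radchenko and Rudenko \cite{CMRR}; see Section \ref{sec:cor}. Let $C(F,n)$ be the weight $n$ part of its Chevalley--Eilenberg complex $C(F)=\Lambda^\bullet\cL(F)$. There is a morphism $\Gamma(F,n)\to C(F,n)$ compatible with residues. It is conjectured to be a quasi-isomorphism.

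Let $\F$ be the category of function fields of curves over $k$. For an embedding $j\colon F\to F'$ in $\F$ we have $\Res\circ j_*=[F':F]\Res$.

\begin{definition}
A \emph{functorial homotopy} is a family of homotopies $h_F$ between $\Res$ and zero, for $F\in\F$, such that $h_{F'}\circ j_*=[F':F]\,h_F$ for every $j\colon F\to F'$ in $\F$.
\end{definition}

For $n=3$ this is the functoriality in the main theorem of \cite{Bo1}.

\subsection{Main results}

A morphism of complexes of vector spaces is homotopic to zero if and only if it vanishes on cohomology. We pass freely between the two formulations.

\begin{theorem}\label{th:top}
Let $F\in\F$ and $n\ge3$. The map $\Res$ vanishes on $H^i(\Gamma(F,n))$ and on $H^i(C(F,n))$ for all $i\ge n-2$. In particular, Conjecture \ref{conj} holds for $n=4$.
\end{theorem}

\begin{theorem}\label{th:five}
\begin{enumerate}
\item For every $F\in\F$ the map $\Res\colon\Gamma(F,5)\to\widehat\Gamma(k,4)[-1]$ is homotopic to zero.
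\item If $k$ has characteristic zero, the maps $\Res\colon\Gamma(F,4)\to\widehat\Gamma(k,3)[-1]$ admit a functorial homotopy.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:Qbar}
Let $k=\Qb$.
\begin{enumerate}
\item For every $n\ge3$ the maps $\Res\colon C(F,n)\to C(k,n-1)[-1]$ admit a functorial homotopy.
\item For $3\le n\le5$ the maps $\Res\colon\Gamma(F,n)\to\Gamma(k,n-1)[-1]$ admit a functorial homotopy.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj} in full. It remains open for $n\ge6$, and for $n=5$ over a general field our result is modulo $N_4(k)$. Some form of rigidity is unavoidable. Indeed, if $\alpha\in\cB_{n-1}(F)$ and $\delta\alpha=0$, then the conjecture applied to $\alpha\otimes f$ gives $\sum_x\ord_x(f)\alpha(x)=0$. For $n\geq 6$ our method would also need Goncharov's depth conjecture in weights $\ge5$. Finally, we claim no functoriality in Theorems \ref{th:top} and \ref{th:five}(1), and no uniqueness for any of the homotopies.
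\end{remark}

\subsection{The outline of the paper}

We work with $C(F)$, where products are available, and return to $\Gamma$ at the end. Section \ref{sec:prel} constructs residues on $C(F)$, compares $C$ with $\Gamma$, and treats the projective line.

The main step is Theorem \ref{th:lift}: a cocycle in one of the three top degrees over a simple extension of a field $K$ is the residue of a \emph{cocycle} over $K(t)$. Lifts of cochains play a similar role in \cite{Bo1}. We use the filtration by degree of Bass, Tate and Milnor \cite{BT,Mi}, as Rudenko does in \cite{Ru}. The new point is that the graded pieces of the kernel of the residue map are controlled by weight three and by one product in $\Lambda^2\cL_2$. In weight three we apply Rudenko's theorem. A trace argument then reduces any curve to $\PP^1$.

Degree two is handled by periods, following the idea of Goncharov's proof over $\Qb$ in weight three. The arithmetic input is the theorem of Kupers, Rudenko and Sierra \cite{KRS2}.

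\subsection{Conventions}

All fields are infinite. An element is \emph{closed} if $\delta$ kills it. The \emph{defect} of a homogeneous cochain is its weight minus its degree. A subscript $c$ on a complex or on its cohomology denotes the part of defect $c$, summed over all weights. Thus $\delta$ lowers the defect by one, and residues preserve it.

\section{Preliminary results}\label{sec:prel}

\subsection{Correlators and residues}\label{sec:cor}

We recall the construction of \cite[Section 2]{CMRR}. The space $\cA_m(F)$ is spanned by symbols $(x_0,\dots,x_m)$ with $x_i\in F$. They are invariant under cyclic shifts and translations, and also under homotheties when $m\ge2$. The symbols $(0,\dots,0)$ and $(1,0,\dots,0)$ vanish, and $\cA_1(F)=F^\times$ via $(x_0,x_1)\mapsto x_1-x_0$. The cobracket is
\begin{equation}\label{eq:cob}
\delta(x_0,\dots,x_m)=\sum_{j=0}^m\sum_{i=1}^{m-1}(x_j,x_{j+1},\dots,x_{j+i})\wedge(x_j,x_{j+i+1},\dots,x_{j+m}),
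\end{equation}
with indices modulo $m+1$.

Let $\nu$ be a discrete valuation of $F$ with residue field $\kappa$ and uniformiser $\pi$. For $m\ge2$ a symbol whose entries are not all equal depends only on the point $[x_1-x_0:\dots:x_m-x_0]\in\PP^{m-1}(F)$. The specialization $\Sp_\nu\colon\cA_m(F)\to\cA_m(\kappa)$ is the reduction of this point. In weight one, $\Sp_\nu(u\pi^a)=\bar u$ for a unit $u$. The map $\Sp_\nu$ commutes with $\delta$. We write $R(a)$ for the specialization of $R$ at a point $a$ of a curve.

Inductively, $\cL_m=\cA_m/\cR_m$. Here $\cR_1=0$, and $\cR_m(F)$ is spanned by the elements $R(0)-R(\infty)$, where $R\in\cA_m(F(t))$ and $\delta R=0$ in $\Lambda^2\cL(F(t))$. The class of a symbol is denoted by $\Cor(x_0,\dots,x_m)$. The map $\cL(F)\to\cL(F(t))$ is injective, and every closed element of $\cL(F(t))$ of weight $\geq 2$ lies in $\cL(F)$.

We need specializations on $\cL$ for all discrete valuations, a point left as a question in \cite{CMRR}. For $r=a/b\in\Q$ in lowest terms, $b>0$, extend $\nu$ to $F(t)$ by
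\[
\nu_r\Big(\sum c_it^i\Big)=\min_i\big(\nu(c_i)+ir\big).
\]
The residue field is $\kappa(s)$, where $s$ is the class of $t^b/\pi^a$. For a formal linear combination $R$ of points of projective spaces over $F(t)$, let $R_r$ be its reduction at $\nu_r$.

\begin{lemma}\label{lem:slide}
The element $R_r(0)$ is the reduction of $R(0)$ for $r\gg0$, and the reduction of $R(\infty)$ for $r\ll0$. For $r_0<r_1$ we have
\[
R_{r_1}(0)-R_{r_0}(0)=\sum_{r_0<r\le r_1}\big(R_r(0)-R_r(\infty)\big),
\]
and only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
We may assume that $R$ is one point. Write it as $[\sum_i\pi^{m_i}u_it^i]$, where the $u_i$ are integral vectors with non-zero reduction. Consider the indices $i$ that minimize $m_i+ir$. Then $R_r(0)=[\bar u_i]$ for the smallest of them and $R_r(\infty)=[\bar u_i]$ for the largest. The minimizing index is unique and locally constant outside a finite set of values of $r$. The lemma follows.
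\end{proof}

\begin{lemma}\label{lem:sp}
For every discrete valuation with infinite residue field, $\Sp_\nu$ descends to $\cL$. The same holds for the groups $\cB_m$.
\end{lemma}

\begin{proof}
We use induction on the weight, for all valued fields at once. Let $R\in\cA_m(F(t))$ with $\delta R=0$ in $\Lambda^2\cL(F(t))$. By the induction hypothesis for $\nu_r$, we have $\delta R_r=0$. Hence $R_r(0)-R_r(\infty)\in\cR_m(\kappa)$ for all $r$. By Lemma \ref{lem:slide}, $\Sp_\nu(R(0)-R(\infty))\in\cR_m(\kappa)$. The proof for $\cB_m$ is the same.
\end{proof}

Let $\iota_\nu$ be the odd derivation of $C(F)$ equal to $\nu$ on $\cL_1$ and to zero on $\cL_{\ge2}$. Define the \emph{residue} by $\partial_\nu=\Sp_\nu\circ\iota_\nu$. Replacing $\pi$ by $u\pi$ replaces $\Sp_\nu$ by $\Sp_\nu-\bar u\wedge\partial_\nu$. Since $\iota_\nu^2=0$, the residue does not depend on $\pi$. Both specializations commute with $\delta$, so $\bar u\wedge(\delta\partial_\nu+\partial_\nu\delta)=0$. We may take for $u$ a new variable, using the Gauss extension of $\nu$ to $F(u)$. Therefore $\delta\partial_\nu+\partial_\nu\delta=0$. If $\nu'$ extends $\nu$ with ramification index $e$, then $\partial_{\nu'}j_*=e\,j_*\partial_\nu$. This gives the formula $\Res\circ j_*=[F':F]\Res$.

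Put $\Li_m(x)=-\Cor(1,0,\dots,0,x)$. Formula \eqref{eq:cob} gives $\delta\Li_2(x)=x\wedge(1-x)$, and $\delta\Li_m(x)=\Li_{m-1}(x)\wedge x$ for $m>2$. By induction on $m$ we get maps $\Li\colon\cB_m\to\cL_m$ commuting with specializations, and hence a morphism $\Gamma\to C$. On $\Gamma$ the formula for $\partial_\nu$ is the usual tame symbol, with the signs of \cite{Bo1}.

\subsection{Low weights}

Let $\od$ be the component of $\delta$ in $\Lambda^2\cL_{\ge2}$. We use the following results of Goncharov and Rudenko \cite{GR}, which build on the work of Dan \cite{Da} and Gangl \cite{Ga}.

\begin{itemize}
\item There is a space $\mathbb L_4(F)$ spanned by symbols $\{x\}_4$ and $\{x,y\}_{3,1}$, with a cobracket to $\cB_3(F)\otimes F^\times\oplus\Lambda^2\cB_2(F)$ and with specializations commuting with it. Specialization is reduction of the points $x\in\PP^1$ and $[1:x:y]\in\PP^2$, where a point on a coordinate line of $\PP^2$ stands for a multiple of a symbol $\{z\}_4$.
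\item The kernel of $\od\colon\mathbb L_4(F)\to\Lambda^2\cB_2(F)$ is spanned by the symbols $\{x\}_4$, and it maps to $\cB_4(F)$ by $\{x\}_4\mapsto\{x\}_4$.
\item The generic correlator of weight four reduces to these symbols. That is, $\delta\Cor(x_0,\dots,x_4)=\delta\xi$ for a combination $\xi$ of them whose arguments are affine-invariant rational functions of the $x_i$.
\end{itemize}
In characteristic $p$ the last identity follows from the one over $\Q(x_0,\dots,x_4)$, by specializing along the Gauss extension of the $p$-adic valuation.

\begin{proposition}\label{prop:low}
\begin{enumerate}
\item The map $\Li\colon\cB_m(F)\to\cL_m(F)$ is bijective for $m=2,3$ and injective for $m=4$.
\item If $\alpha\in\cL_4(F)$ and $\od\alpha=0$, then $\delta\alpha\in\delta\cB_4(F)$.
\item The maps $\od\colon\cL_4\to\Lambda^2\cL_2$ and $\od\colon\cL_5\to\cL_3\otimes\cL_2$ are surjective.
\end{enumerate}
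\end{proposition}

\begin{proof}
Put $\cM_m=\cB_m$ for $m=2,3$. Let $\cM_4$ be the pushout of $\mathbb L_4$ along the map $\ker\od\to\cB_4$. Then $\cB_4\subset\cM_4$ is the kernel of $\od$. These spaces have the following property.

\smallskip\noindent
$(*)$ \emph{If $\theta\in\cM_m(F(s))$ and $\delta\theta$ is defined over $F$, then $\theta(a)$ is the same for all $a\in\PP^1(F)$.}
\smallskip

\noindent
Indeed, $\theta-\theta(0)$ is closed, so it lies in $\cB_m(F(s))$, and the definition of $\cB_m(F)$ applies.

We use induction on $m\le4$, so we may identify $\cL_j$ with $\cB_j$ for $2\le j<m$. We construct a map $c\colon\cL_m\to\cM_m$ commuting with $\delta$, simultaneously for all extensions of a given field $F_0$.

Choose a combination $\xi$ of generators of $\cM_m$ with $\delta\xi=\delta\Cor(x_0,\dots,x_m)$ at the generic point. For $m=2$ take $\xi=-\{(x_2-x_1)/(x_0-x_1)\}_2$. For $m=4$ it was recalled above. For $m=3$ put $e_i=x_i-x_{i+1}$ and $r_i=-e_{i+1}/e_i$ for $i\in\mathbb Z/4$, and take
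\[
\xi=\sum_i\{r_i\}_3-\Big\{\frac{e_0e_2}{e_1e_3}\Big\}_3 .
\]
By the five-term relation $\{e_0e_2/e_1e_3\}_2=-\sum(-1)^i\{r_i\}_2$, both cobrackets equal $\sum_i\{r_i\}_2\otimes(e_{i+2}/e_{i+3})$.

Regard $x=(x_0,\dots,x_m)$ as a non-zero vector modulo translations. Fix a vector $v$ over $F_0$ at which all arguments of $\xi$ are defined, and put
\[
c_0(x)=\Sp_{u=0}\,\xi(x+uv).
\]
Then $c_0(\lambda x)=c_0(x)$ and $\delta c_0(x)=\delta\Cor(x)$.

We claim that $c_0$ commutes with specialization. Let $x(t)$ be a vector over $F(t)$, scaled so that $x(0)$ is defined and non-zero. Apply Lemma \ref{lem:slide} to $R=\xi(x(t)+uv)$, with $\nu=\ord_t$ and the variable $u$. We have $R_0(0)=c_0(x(0))$, and $R_r(0)=\Sp_{t=0}c_0(x(t))$ for $r\gg0$. For $r>0$ the vector $x(t)+uv$ reduces to $x(0)$, so $\delta R_r=\delta\Cor(x(0))$. By $(*)$ we get $R_r(0)=R_r(\infty)$ in $\cM_m(F)$. The claim follows.

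Average $c_0$ over the cyclic shifts and subtract the value at $(1,0,\dots,0)$, which is closed. This gives a map $c\colon\cA_m\to\cM_m$ commuting with $\delta$ and with specializations. By $(*)$ it kills $\cR_m$.

The element $c(\Li_m(t))-\{t\}_m$ is closed and vanishes at $t=0$. So $c\circ\Li$ is the inclusion $\cB_m\subset\cM_m$, and $\Li$ is injective. For $m\le3$ the element $\Cor(x)-\Li(c(x))$ is closed. Hence it is constant along the line joining $x$ to $(1,0,\dots,0)$, and so it is zero. This proves (1). In (2) we have $c(\alpha)\in\cB_4(F)$ and $\delta c(\alpha)=\delta\alpha$.

For (3), formula \eqref{eq:cob} gives
\[
\od\Cor(\underbrace{0,\dots,0}_{p},y,1,x^{-1})=\sum_{j=1}^{p-1}\Li_{j+1}(x)\wedge\Li_{p-j+1}(y).
\]
The case $p=2$ gives the first statement. For $p=3$, add the same formula with $x$ replaced by $x^{-1}$. Since $\{x^{-1}\}_2=-\{x\}_2$ and $\{x^{-1}\}_3=\{x\}_3$, the sum is $2\Li_3(x)\wedge\Li_2(y)$.
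\end{proof}

\begin{proposition}\label{prop:compare}
The map $H_c(\Gamma(F))\to H_c(C(F))$ is injective for $c\le2$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda^\bullet F^\times$. By Proposition \ref{prop:low}(1) we have $C_c=\Gamma_c$ for $c\le1$, and
\[
C_2=\Gamma_2\oplus(\Lambda^2\cL_2\otimes\Lambda),\qquad
C_3=(\cL_4\oplus\cL_3\otimes\cL_2\oplus\Lambda^3\cL_2)\otimes\Lambda .
\]
The case $c=0$ is clear. By Proposition \ref{prop:low}(3) we have $C_2=\Gamma_2+\delta C_3$, which settles $c=1$.

Let $y\in C_3$ with $\delta y\in\Gamma_2$. Adding the coboundary of an element of $\cL_4\otimes\cL_2\otimes\Lambda$, we remove the component of $y$ in $\Lambda^3\cL_2\otimes\Lambda$. Adding the coboundary of an element of $\cL_5\otimes\Lambda$, we then remove the component in $\cL_3\otimes\cL_2\otimes\Lambda$. Now $y=\sum\alpha_i\wedge a_i$ with $\alpha_i\in\cL_4$ and linearly independent $a_i\in\Lambda$. The condition $\delta y\in\Gamma_2$ means that $\od\alpha_i=0$ for all $i$. By Proposition \ref{prop:low}(2), $\delta y\in\delta\Gamma_3$.
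\end{proof}

\subsection{The projective line}

The next argument is a formal version of the description of the motivic Lie algebra of a rational function field in \cite{Go94}.

\begin{proposition}\label{prop:P1}
For an algebraically closed field $K$, the map $\Res\colon C(K(t))\to C(K)[-1]$ vanishes on cohomology in all weights and degrees.
\end{proposition}

\begin{proof}
Write $\cL(K(t))=\cL(K)\oplus W$ with $W=\ker\Sp_\infty$. On $W$ we have $\delta=\rho+\delta_W$, where $\rho(W)\subset\cL(K)\otimes W$ and $\delta_W(W)\subset\Lambda^2W$. The pair $(W,\delta_W)$ is the quotient Lie coalgebra $\cL(K(t))/\cL(K)$. The space $W_1$ has the basis $t-a$, $a\in K$.

We show by induction on the weight that $\ker\delta_W=W_1$. Let $\alpha\in W_m$ with $m\ge2$ and $\delta_W\alpha=0$. From $\delta^2\alpha=0$ we get $(1\otimes\delta_W)\rho(\alpha)=0$. By induction, $\delta\alpha=\sum_a\alpha_a\wedge(t-a)$ with $\alpha_a\in\cL(K)$. Then $\alpha_a=-\partial_a\delta\alpha=\delta\partial_a\alpha=0$. So $\alpha$ is closed, and $\alpha\in\cL(K)\cap W=0$.

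It follows that the canonical map from $W$ to the cofree conilpotent Lie coalgebra on $W_1$ is injective. By \eqref{eq:cob}, the map
\[
(t-a_1)\otimes\dots\otimes(t-a_m)\mapsto\Cor(t,a_1,\dots,a_m)\bmod\cL(K)
\]
intertwines the antisymmetrized deconcatenation with $\delta_W$. Its composition with the canonical map is therefore the standard surjection from the tensor coalgebra. So $W$ is cofree, and $H(\Lambda^\bullet W,\delta_W)=\Q\oplus W_1$.

Filter $C(K(t))=C(K)\otimes\Lambda^\bullet W$ by the degree of the first factor. The graded differential is $\pm1\otimes\delta_W$. Hence the inclusion of the subcomplex $C(K)\otimes(\Q\oplus W_1)$ is a quasi-isomorphism. On this subcomplex $\Res=0$, because the residues of $y\wedge(t-a)$ at $a$ and at $\infty$ cancel.
\end{proof}

\subsection{Periods}

Let $H$ be a real mixed Hodge--Tate structure. The subspaces $F^p\cap W_{2p}$ give an isomorphism $u\colon\mathrm{gr}^WH_\C\to H_\C$. The automorphism $\Theta=u^{-1}\bar u$ is unipotent and compatible with tensor products. So $\log\Theta$ is a linear functional on the Lie coalgebra of framed Hodge--Tate structures; see \cite{BD}. Composing it with the Hodge realization of \cite{CMRR}, we obtain $\ell\colon\cL(\C)\to\C$. We rescale $\ell$ in weight $m$ by the $m$-th power of a constant, so that $\ell(a)=\log|a|^2$ in weight one.

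We use two known facts.

\smallskip\noindent
(P1) Correlators with entries in $\C(X)$ are realized by admissible unipotent variations of Hodge--Tate structures on an open subset of $X$. The limit at a point $p$, for the tangent vector given by the uniformiser, realizes $\Sp_p$. See \cite{Go02,CMRR} and also \cite{Ma}.

\smallskip\noindent
(P2) We have $H^i(C(\Qb))=0$ for $i\ge2$. A closed element $\alpha\in\cL_m(\Qb)$, $m\ge2$, is zero if $\ell(\sigma\alpha)=0$ for all $\sigma\colon\Qb\to\C$.
\smallskip

To explain (P2), let $E$ be a number field. The Goncharov Lie coalgebra $\mathcal G(E)$ of \cite{KRS1} surjects onto $\cL(E)$, which maps to the Lie coalgebra of mixed Tate motives over $E$. The composition is an isomorphism by \cite[Theorem A]{KRS2}. So $\cL(E)$ is cofree on the groups $K_{2m-1}(E)$ \cite{DG}. On these groups $\ell$ is a non-zero multiple of the regulator, and for $m\geq2$ Borel's theorem \cite{Bor} applies.

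The next lemma is an analogue for $C$ of Goncharov's regulator map on $\Gamma$ \cite{Go05}.

\begin{lemma}\label{lem:period}
Let $k=\C$ and $n\ge3$.
\begin{enumerate}
\item There are linear functionals $I_F$ on the degree three part of $C(F,n)$, for $F\in\F$, such that $I_{F'}\circ j_*=[F':F]I_F$ and $I_F(\delta z)=\ell(\Res z)$ for all $z$ of degree two.
\item If $\alpha\in\cL_m(\C(X))$ is closed and $m\ge2$, then $\ell(\alpha(x))$ does not depend on $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\C(X)$. Take a finite-dimensional subcoalgebra of $\cL(F)$, spanned by correlators, which contains the elements under consideration. Let $\mathfrak g$ be the dual complex nilpotent Lie algebra. Let $U\subset X$ be an open set on which the non-zero differences of the entries are invertible. Put $\ell_x=\ell\circ\Sp_x\in\mathfrak g$ and $\Theta=\exp\ell_x$. Let $\omega$ and $\bar\omega$ be the $\mathfrak g$-valued forms which vanish on $\cL_{\ge2}$ and send $f\in\cL_1$ to $d\log f$ and $d\log\bar f$.

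By Griffiths transversality, the flat connection of a variation has only a weight one component in the frame $u$. In the frame $\bar u$ it has the conjugate one. With our normalization this gives
\begin{equation}\label{eq:ode}
d\Theta=\omega\Theta+\Theta\bar\omega\quad\text{on }U.
\end{equation}

We apply the usual homotopy formula for gauge equivalent flat connections. On $U\times[0,1]$ put $g=\exp(\tau\ell_x)$ and $A=g^{-1}\omega g-g^{-1}dg$. The form $\omega$ is flat because $X$ is a curve, so $A$ is flat. Hence it defines a morphism $y\mapsto A^*y$ from the Chevalley--Eilenberg complex to differential forms. (Depending on the sign convention for the bracket, one uses $-A$.) By \eqref{eq:ode}, $A$ restricts to $\omega$ at $\tau=0$ and to $-\bar\omega$ at $\tau=1$. Both restrictions kill all cochains of weight $\ge2$. So the fibre integral $r(y)=\int_0^1A^*y$ satisfies
\begin{equation}\label{eq:chain}
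d\,r(y)=-r(\delta y)\quad\text{in weights }\ge2.
\end{equation}

Let $p\in X\setminus U$, let $\pi$ be a local parameter, and let $e\in\mathfrak g$ be the functional $\ord_p$ on $\cL_1$. We have $[e,\ell_p]=0$, since $\partial_p\delta$ vanishes on $\cL(F)$. Write $L$ for a sufficiently high power of $|\log|\pi||$. By (P1),
\[
\ell_x=\ell_p+e\log|\pi|^2+O(|\pi|L).
\]
Together with \eqref{eq:ode} this gives
\[
A=e\Big((1-\tau)\frac{d\pi}{\pi}-\tau\frac{d\bar\pi}{\bar\pi}\Big)-\big(\ell_p+e\log|\pi|^2\big)d\tau+O(L)\,d\pi+O(L)\,d\bar\pi+O(|\pi|L)\,d\tau .
\]
Cochains are alternating, so terms containing $e$ twice disappear. If $y$ has degree three, then $r(y)$ is $O(L/|\pi|)\,d\pi\wedge d\bar\pi$, and hence integrable. If $z$ has degree two, then the integral of $r(z)$ over a small circle around $p$ tends to $\lambda\,\ell(\partial_pz)$, where $\lambda$ is a universal non-zero constant.

By \eqref{eq:chain} and Stokes' formula, $I_F(y)=\pm\lambda^{-1}\int_Xr(y)$ satisfies $I_F(\delta z)=\ell(\Res z)$. The forms $r(y)$ commute with pull-back, which gives (1).

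In (2) we have $r(\alpha)=\pm\ell_x(\alpha)$. This function is constant on $U$ by \eqref{eq:chain}. It is continuous on $X$ by the expansion of $\ell_x$, since $e(\alpha)=0$.
\end{proof}

\section{The construction of the lift}

Let $K$ be a field. A \emph{prime} is a monic irreducible polynomial $P\in K[t]$. Its residue field is denoted by $K_P$.

\begin{theorem}\label{th:lift}
Let $z\in C(K_P)$ be a cocycle of defect at most two. There is a cocycle $w\in C(K(t))$ such that $\partial_Pw=z$ and $\partial_Qw=0$ for all primes $Q\ne P$.
\end{theorem}

We need the case $n=3$ of the main theorem of \cite{Ru}. By Proposition \ref{prop:low}(1), and since $\cB_2$ is presented by the five-term relation \cite{Su91}, it can be stated as follows.

\begin{theorem}[Rudenko]\label{th:Ru}
Let $y\in C(K(t),3)$ be a cocycle of degree two with $\partial_Py=0$ for all primes $P$. Then $y=y_0+\delta\Phi$ with $y_0\in C(K)$ and $\Phi\in\cL_3(K(t))$.
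\end{theorem}

\subsection{The filtration}

Well-order the primes so that the degree is non-decreasing. For an initial segment $S$, let $V^S\subset K(t)^\times$ be spanned by $K^\times$ and $S$. Define a Lie subcoalgebra $\cL^S\subset\cL(K(t))$ inductively by
\[
\cL^S_1=V^S,\qquad\cL_m^S=\{\alpha\in\cL_m(K(t))\mid\delta\alpha\in\Lambda^2\cL^S_{<m}\},
\]
and put $C^S=\Lambda^\bullet\cL^S$. These complexes are compatible with unions of segments, and they exhaust $C(K(t))$. The residue $\partial_Q$ vanishes on $C^S$ for $Q\notin S$. We have $C^\emptyset=C(K)$: if $\delta\alpha$ is defined over $K$, then $\alpha-\Sp_\infty\alpha$ is closed, and hence constant. Put
\[
Z^S=\ker\Big(C^S/C(K)\xrightarrow{(\partial_Q)}\bigoplus_{Q\in S}C(K_Q)[-1]\Big).
\]

Fix a prime $P$ of degree $d$. Let $S$ be the set of primes preceding it, and $S'=S\cup\{P\}$. Put
\[
Z=\ker\big(C^{S'}/C^S\xrightarrow{\partial_P}C(K_P)[-1]\big).
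\]
This is a differential graded module over $\Lambda=\Lambda^\bullet V^S$.

For $x\in K_P$ let $\tilde x$ be its lift of degree $<d$. The element $\Cor(\tilde x_0,\dots,\tilde x_m)$ lies in $\cL^S$ and specializes to $\Cor(x_0,\dots,x_m)$. So $\Sp_P\colon\cL^S\to\cL(K_P)$ is surjective. Since $\partial_P(P\wedge y)=\Sp_P(y)$ for $y\in C^S$, the map defining $Z$ is surjective. By transfinite induction, the map defining $Z^S$ is surjective for every initial segment. We obtain exact sequences
\begin{equation}\label{eq:ses}
0\to Z^S\to Z^{S'}\to Z\to0 .
\end{equation}

Let $J\subset V^S$ and $J_2\subset\cL^S_2$ be the kernels of $\Sp_P$. The generators of $J$ used below come from the proof of Milnor's exact sequence; compare \cite[Section 2]{Ru}.

\begin{lemma}\label{lem:theta}
There is a linear map $\theta\colon J\to\cL_2^{S'}$ such that $\Sp_P\theta(r)=0$ and $\delta\theta(r)\equiv r\wedge P$ modulo $C^S$. Moreover, $\cL^{S'}_2=\cL_2^S\oplus\theta(J)$.
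\end{lemma}

\begin{proof}
Consider the following elements of $J$:
\[
r=\tilde x\tilde y/\widetilde{xy}\quad(x,y\in K_P^\times),\qquad r=Q/(Q-P)\quad(Q\in S,\ \deg Q=d).
\]
Modulo their span, $x\mapsto\tilde x$ is a surjective homomorphism from $K_P^\times$ to the quotient of $V^S$, and it is a section of $\Sp_P$. So these elements span $J$.

For each such $r\neq1$, the function $1-r$ is $P$ times a ratio of polynomials of degree $<d$. Hence $\Li_2(r)\in\cL_2^{S'}$ and $\delta\Li_2(r)\equiv r\wedge P$. Its specialization is $\Li_2(1)=0$. Choose a basis of $J$ among these elements and put $\theta(r)=\Li_2(r)$ on it.

If $\beta\in\cL_2^{S'}$, then $\delta\beta\equiv r\wedge P$ for a unique $r\in V^S$. The equality $\partial_P\delta\beta=0$ gives $r\in J$. Then $\beta-\theta(r)\in\cL_2^S$.
\end{proof}

\subsection{Acyclicity of the kernel}

Put $T=\theta(J)\otimes\Lambda\subset Z_1$.

\begin{lemma}\label{lem:H0}
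We have $Z_0=\delta T$. Consequently $H_0(Z^S)=0$ for every initial segment $S$.
\end{lemma}

\begin{proof}
The space $Z_0$ is the kernel of $P\wedge\Lambda\to\Lambda^\bullet K_P^\times$. This kernel is $P\wedge J\wedge\Lambda=\delta T$. The second statement follows from \eqref{eq:ses} by transfinite induction.
\end{proof}

\begin{lemma}\label{lem:wt3}
The group $H_1(Z)$ vanishes in weight three.
\end{lemma}

\begin{proof}
A class in $H_1(Z^{S'})$ of weight three is represented by an element $y\in C^{S'}$ of degree two, with $\delta y\in C(K)$ and with zero residues at all primes. After subtracting $\Sp_\infty y$, we have $\delta y=0$. Write $y=y_0+\delta\Phi$ as in Theorem \ref{th:Ru}. By the definition of $\cL^{S'}$, we have $\Phi\in\cL_3^{S'}$. The residues of $\Phi$ vanish, so $\Phi\in Z^{S'}$ and the class of $y$ is zero.

It remains to use the exact sequence $H_1(Z^{S'})\to H_1(Z)\to H_0(Z^S)=0$.
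\end{proof}

\begin{proposition}\label{prop:H1}
The group $H_1(Z)$ vanishes in all weights. Consequently $H_1(Z^S)=0$ for every initial segment $S$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:theta}, the defect one part of $C^{S'}/C^S$ is
\[
(P\wedge\cL_2^S\wedge\Lambda)\oplus(P\wedge\theta(J)\wedge\Lambda)\oplus T .
\]
The residue vanishes on the last two summands. On the first it is induced by $\Sp_P$. So, as a $\Lambda$-module, $Z_1$ is generated by $T$ and by the elements
\begin{enumerate}
\item[(a)] $P\wedge\varphi$, with $\varphi\in J_2\oplus\theta(J)$;
\item[(b)] $\beta\wedge r\wedge P$, with $\beta\in\cL_2^S$ and $r\in J$.
\end{enumerate}
We claim that these elements lie in $T+\delta Z_2$.

An element $y$ of type (a) has weight three. By Lemma \ref{lem:H0} there is $y'\in T$ of weight three with $\delta y'=\delta y$ in $Z$. By Lemma \ref{lem:wt3}, $y-y'\in\delta Z_2$.

For type (b), the product $\beta\wedge\theta(r)$ lies in $Z_2$, and in $Z$ we have
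\[
\delta(\beta\wedge\theta(r))=\delta\beta\wedge\theta(r)-\beta\wedge r\wedge P .
\]
The first term lies in $T$, because $\delta\beta\in\Lambda^2V^S$. This proves the claim.

Thus every class in $H_1(Z)$ is represented by a cocycle in $T$. Up to sign, $\delta$ acts on $T\cong J\otimes\Lambda$ by $r\otimes a\mapsto r\wedge a\wedge P$. Choose a complement to $J$ in $V^S$. The exactness of the Koszul complex of $J$ shows that the kernel of this map is generated, as a $\Lambda$-module, by the elements
\[
\theta(r)\wedge r'+\theta(r')\wedge r,\qquad r,r'\in J .
\]
These are cocycles of weight three, so they are coboundaries by Lemma \ref{lem:wt3}. Hence $H_1(Z)=0$. The second statement follows from \eqref{eq:ses}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:lift}]
Let $S$ now be the set of all primes. Choose a cochain $w_1$ with $\partial_Pw_1=z$ and with zero residues at the other primes. Then $\delta w_1$ gives a cocycle in $Z^S$ of defect at most one. By Lemma \ref{lem:H0} and Proposition \ref{prop:H1}, there is $w_2$ with zero residues at all primes such that $\delta(w_1-w_2)\in C(K)$. The element $w=w_1-w_2-\Sp_\infty(w_1-w_2)$ has the required properties.
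\end{proof}

\section{The proofs of the main results}

\subsection{The proof of Theorem \ref{th:top}}

Let $z\in C(F,n)$ be a cocycle of defect at most two. Choose a subfield $K=k(s)\subset F$ over which $F$ is separable, and write $F=K_P$. Let $\sigma_1,\dots,\sigma_d$ be the $K$-embeddings of $F$ into $\overline K$. Take $w$ as in Theorem \ref{th:lift} and regard it as a cocycle over $\overline K(t)$.

The residues of $w$ at the roots of $P$ are the elements $\sigma_i(z)$. Its only other residue is the cocycle $\partial_\infty w\in C(K)$. Proposition \ref{prop:P1} for the field $\overline K$ gives
\[
\sum_{i=1}^d\sigma_i(z)+\partial_\infty w=\delta y .
\]
We may assume that this equality holds over a finite extension $F'$ of $K$. Apply the total residue map of $F'\in\F$. Since $d\,[F':F]=[F':K]$, we get
\[
[F':K]\big(\Res z+\Res\partial_\infty w\big)=-\delta\Res y .
\]
By Proposition \ref{prop:P1} for the field $k$, the element $\Res\partial_\infty w$ is a coboundary. Hence so is $\Res z$. This proves the statement for $C$.

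The statement for $\Gamma$ follows from Proposition \ref{prop:compare} for the field $k$. For $n=4$ it covers the degrees $2$, $3$ and $4$, and in degree one $\Res$ is zero. \qed

\subsection{The proof of Theorem \ref{th:Qbar}}

For $D=\Gamma$ or $D=C$, define the complex
\[
D^{\mathrm{col}}(n)=\Big(\bigoplus_{F\in\F}D(F,n)\Big)\Big/\big\langle\, j_*y-[F':F]\,y\,\big\rangle ,
\]
where $j\colon F\to F'$ runs over the morphisms of $\F$ and $y\in D(F,n)$. The map $\Res$ descends to $D^{\mathrm{col}}(n)$. A functorial homotopy exists if and only if it vanishes on the cohomology of this complex.

Let $z\in C^{\mathrm{col}}(n)$ be a cocycle of degree two, and let $\sigma\colon k\to\C$ be an embedding. The functionals of Lemma \ref{lem:period} descend to a functional $I$ on the corresponding complex over $\C$. Therefore
\begin{equation}\label{eq:zero}
\ell(\sigma\Res z)=I(\delta\,\sigma z)=0 .
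\end{equation}

Now let $k=\Qb$. The element $\Res z\in\cL_{n-1}(\Qb)$ is closed, so it vanishes by \eqref{eq:zero} and (P2). By (P2) the complex $C(\Qb,n-1)$ has no cohomology outside degree one. This proves (1).

For $m\le4$ the map $H^i(\Gamma(\Qb,m))\to H^i(C(\Qb,m))$ is injective for all $i$, by Propositions \ref{prop:compare} and \ref{prop:low}(1). So (2) follows from (1). \qed

\subsection{The proof of Theorem \ref{th:five}}

\begin{lemma}\label{lem:deg2}
Let $n\in\{4,5\}$ and let $z\in\Gamma^{\mathrm{col}}(n)$ be a cocycle of degree two. Then $\Res z\in N_{n-1}(k)$.
\end{lemma}

\begin{proof}
Put $m=n-1$. The element $z$ and the equality $\delta z=0$ are defined over an algebraically closed subfield $k_0\subset k$ of finite transcendence degree over the prime field. Then $\eta_0=\Res z\in\cB_m(k_0)$ is closed. In characteristic zero, \eqref{eq:zero} shows that $\ell(\sigma\eta_0)=0$ for all $\sigma\colon k_0\to\C$.

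Suppose that $k_0$ has transcendence degree one over an algebraically closed subfield $k_1$. Then $\eta_0$ comes from a closed element $\alpha\in\cB_m(k_1(Y))$, where $Y$ is a smooth curve over $k_1$. Choose $u'\in Y(k_1)$ and put $\eta_1=\alpha(u')$. This is a closed element of $\cB_m(k_1)$. The generic point of $Y$ defines a point $u\in Y(k)$ with $\alpha(u)=\eta_0$. Hence $\eta_0-\eta_1\in N_m(k)$. In characteristic zero, every embedding $\sigma\colon k_1\to\C$ extends to $k_0$, and Lemma \ref{lem:period}(2) gives $\ell(\sigma\eta_1)=0$.

Repeating this step, we reach a closed element $\eta$ over the algebraic closure of the prime field, with $\Res z-\eta\in N_m(k)$. In characteristic zero all the periods $\ell(\sigma\eta)$ vanish. So $\eta=0$ by (P2) and Proposition \ref{prop:low}(1).

In characteristic $p$ we have $\{x^p\}_m=p^m\{x\}_m$ over any field. Indeed, by induction on $m$ the element $\{t^p\}_m-p^m\{t\}_m$ is closed, and it vanishes at $t=0$. For $x\in\mathbb F_q$ this gives $(q^m-1)\{x\}_m=0$. So $\cB_m(\overline{\mathbb F}_p)=0$, and again $\eta=0$.
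\end{proof}

We now prove (1). The map $\Res$ vanishes on $H^i(\Gamma(F,5))$ for $i\ge3$ by Theorem \ref{th:top}. It is zero in degree one. By Lemma \ref{lem:deg2}, it sends every cocycle of degree two to zero in $\widehat\Gamma(k,4)$.

For (2) we use the theorem of Bolbachan \cite[Theorem 6.2]{Bo2}, \cite[Section 5]{Bo3}: in characteristic zero, the residue maps on the truncated complexes $\tau_{\ge n-1}\Gamma(F,n)$ admit a functorial homotopy. The formation of $\Gamma^{\mathrm{col}}(4)$ commutes with this truncation. So $\Res$ vanishes on $H^3$ and $H^4$ of $\Gamma^{\mathrm{col}}(4)$. Lemma \ref{lem:deg2} handles $H^2$, and in degree one $\Res$ is zero. \qed

\begin{thebibliography}{CMRR}

\bibitem[BT]{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, Lecture Notes in Math. 342 (1973), 349--446.

\bibitem[BD]{BD} A. Beilinson and P. Deligne, \emph{Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs}, Proc. Sympos. Pure Math. 55, Part 2 (1994), 97--121.

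\bibitem[Bo1]{Bo1} V. Bolbachan, \emph{Chow dilogarithm and strong Suslin reciprocity law}, arXiv:2108.11862.

\bibitem[Bo2]{Bo2} V. Bolbachan, \emph{Higher Chow groups and not necessarily admissible cycles}, arXiv:2311.07567.

\bibitem[Bo3]{Bo3} V. Bolbachan, \emph{On Goncharov's conjecture in next to Milnor degree}, arXiv:2404.06271.

\bibitem[Bor]{Bor} A. Borel, \emph{Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613--636.

\bibitem[CMRR]{CMRR} S. Charlton, A. Matveiakin, D. Radchenko and D. Rudenko, \emph{The Hopf algebra of formal multiple polylogarithms}, arXiv:2411.15071.

\bibitem[Da]{Da} N. Dan, \emph{Sur la conjecture de Zagier pour $n=4$. II}, arXiv:1101.1557.

\bibitem[DG]{DG} P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem[Ga]{Ga} H. Gangl, \emph{Multiple polylogarithms in weight 4}, arXiv:1609.05557.

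\bibitem[Go94]{Go94} A. Goncharov, \emph{Polylogarithms and motivic Galois groups}, Proc. Sympos. Pure Math. 55, Part 2 (1994), 43--96.

\bibitem[Go95]{Go95} A. Goncharov, \emph{Geometry of configurations, polylogarithms, and motivic cohomology}, Adv. Math. 114 (1995), 197--318.

\bibitem[Go02]{Go02} A. Goncharov, \emph{Periods and mixed motives}, arXiv:math/0202154.

\bibitem[Go05]{Go05} A. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005), 1--60.

\bibitem[GR]{GR} A. Goncharov and D. Rudenko, \emph{Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$}, arXiv:1803.08585.

\bibitem[KRS1]{KRS1} A. Kupers, D. Rudenko and I. Sierra, \emph{The Goncharov Lie coalgebra of a field}, arXiv:2606.23863.

\bibitem[KRS2]{KRS2} A. Kupers, D. Rudenko and I. Sierra, \emph{Mixed Tate motives over number fields}, arXiv:2608.26392.

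\bibitem[Ma]{Ma} N. Malkin, \emph{Shuffle relations for Hodge and motivic correlators}, arXiv:2003.06521.

\bibitem[Mi]{Mi} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.

\bibitem[Ru]{Ru} D. Rudenko, \emph{The strong Suslin reciprocity law}, Compos. Math. 157 (2021); arXiv:1511.00520.

\bibitem[Su79]{Su79} A. Suslin, \emph{Reciprocity laws and the stable rank of polynomial rings}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 1394--1429.

\bibitem[Su91]{Su91} A. Suslin, \emph{$K_3$ of a field and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991), 217--239.

\end{thebibliography}

\end{document}
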